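# Lie algebras generated by the real roots of a lattice with two hyperbolic planes.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lie algebra of physical states of a non-degenerate even lattice of rank $d\ge5$ with two hyperbolic planes is generated by its real root vectors. The Lie algebra generated by these vectors therefore has root multiplicities in closed form, and it is simple precisely when $d\ne 26$. If the lattice contains three hyperbolic planes and a copy of $A_2$, we prove that this algebra is defined by the Chevalley relations of a simply-laced simple Lie algebra. As an application we determine the Lie algebras generated by the vanishing cycles of all isolated surface singularities in $\mathbb C^3$ beyond the simple, simple elliptic and cusp ones. We also identify Billig's exceptional toroidal module inside the algebra of the lattice $II_{13,13}$.

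## 0. Introduction.

The Lie algebras studied here extend toroidal extended affine Lie algebras (EALAs) in the way that hyperbolic Kac–Moody algebras extend affine ones. In contrast with the hyperbolic case, their root multiplicities can be found exactly.

Billig [Bi] constructed irreducible modules for the toroidal EALA in $N+1$ variables from a lattice, two affine and a Virasoro vertex algebra. He also found an exceptional module at $N=12$. For a simply-laced algebra of rank $\ell$, with level and cocycle parameter equal to 1, his Virasoro central charge is $26-d$, where $d=2N+2+\ell$. This suggests that the EALA and its module are pieces of one Lie algebra with a root lattice of rank $d$. We determine that algebra.

Let $Q$ be an even lattice of rank $d$ and let $\mathfrak h=\mathbb C\otimes Q$. Let $\Delta$ be the set of $\alpha\in Q$ with $(\alpha|\alpha)=2$ and $(\alpha|Q)=\mathbb Z$. Fix a bimultiplicative $\varepsilon:Q\times Q\to\{\pm1\}$ with $\varepsilon(\lambda,\lambda)=(-1)^{(\lambda|\lambda)/2}$. Denote by $G(Q)$ the Lie algebra generated by the abelian algebra $\mathfrak h$ and elements $e_\alpha$, $\alpha\in\Delta$, with relations

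$$
\begin{gathered}
{}[h,e_\alpha]=(h|\alpha)e_\alpha,\qquad [e_\alpha,e_{-\alpha}]=-\alpha,\\
[e_\alpha,e_\beta]=\varepsilon(\alpha,\beta)e_{\alpha+\beta}\ \text{ if }(\alpha|\beta)=-1,\qquad [e_\alpha,e_\beta]=0\ \text{ if }(\alpha|\beta)\ge0 .
\end{gathered}\tag{0.1}
$$

For an ADE root lattice of rank at least 2, this is the multiplication table of a simple Lie algebra [FK].

For any $Q$ there is a homomorphism from $G(Q)$ to Borcherds' Lie algebra of physical states $\mathfrak g(Q)$ [Bo]. The root multiplicities of $\mathfrak g(Q)$ are

$$
\dim\mathfrak g_\lambda=p_{d-1}(n)-p_{d-1}(n-1),\qquad n=1-\tfrac12(\lambda|\lambda),\tag{0.2}
$$

where $\sum_n p_r(n)q^n=\prod_{j\ge1}(1-q^j)^{-r}$. In Lorentzian signature the real roots usually generate much less. For $Q=II_{9,1}$ they generate $E_{10}$, for which (0.2) is only an upper bound and no closed formula is known [GN].

We prove that a second hyperbolic plane $U$ removes this gap. For $Q=U\oplus U\oplus L$, with a non-zero form on $L$, the real root vectors generate all of $\mathfrak g(Q)$ (Theorem 3.3). For non-degenerate $Q=U\oplus U\oplus U\oplus L$ with $L\supset A_2$, the map $G(Q)\to\mathfrak g(Q)$ is an isomorphism (Theorem 6.1). Thus the quadratic relations (0.1) define a Lie algebra with multiplicities (0.2), which is simple in every rank except 26. For unimodular $Q$ it is finitely presented (Corollary 6.2).

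Presentations of this kind are known for positive semidefinite lattices, where they give toroidal algebras [MRY], [BM], [SY]. Lie algebras of indefinite Milnor lattices were introduced by Slodowy [Sl] through generators and relations, and by Saito and Yoshii [SY] through vertex operators. Understanding such algebras for the fourteen exceptional singularities is part of Saito's program [Sa]. Corollary 7.1 determines the vertex operator version. Kleinschmidt [Kl] showed that $\mathfrak g(II_{p,q})$ is not a generalized Kac–Moody algebra for $p\ge q\geq2$, and conjectured that it has no convenient description by generators and relations. Theorem 6.1 gives such a description for $p\ge5$, $q\ge3$.

Our proofs use the level decomposition of Feingold and Frenkel [FF], the light-cone methods of [DDF], [Br], [GT], and the removal of Heisenberg oscillators from [LW]. The shape of the level one module is that of [Bi]. The new step is to compare the level decompositions of two orthogonal isotropic vectors, which replaces the missing triangular decomposition. We do not settle the presentation for lattices with only two hyperbolic planes. Nor do we prove that Slodowy's algebra, which maps onto ours, is isomorphic to it.

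The paper is organized as follows. Sections 1 and 2 collect facts on lattices and physical states. Section 3 proves the generation theorem. In sections 4 and 5 we derive the isotropic root spaces and the level one module from (0.1). Section 6 proves the presentation, and section 7 contains the applications.

## 1. Lattices with hyperbolic planes.

All lattices are even, and they may be degenerate unless stated otherwise. We write $\lambda^2=(\lambda|\lambda)$ and call $1-\lambda^2/2$ the *depth* of $\lambda$. A vector $\lambda$ is *unimodular* if $(\lambda|Q)=\mathbb Z$. Let $W=W(Q)$ be the group generated by the reflections $s_\alpha$, $\alpha\in\Delta=\Delta(Q)$.

A unimodular isotropic vector $k$ gives a decomposition

$$Q=U\oplus\Lambda,\qquad U=\mathbb Zk\oplus\mathbb Zf,\qquad k^2=f^2=0,\quad (k|f)=1 .$$

The *level* of $\lambda$ is $(\lambda|k)$. The vectors of level one and depth $n$ are $\beta(\gamma)-nk$, where

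$$\beta(\gamma)=f+\gamma+(1-\gamma^2/2)k\in\Delta,\qquad\gamma\in\Lambda .$$

For $\alpha\in\Delta(\Lambda)$ and $j=-(\gamma|\alpha)-1$ we have

$$\beta(\gamma+\alpha)=\beta(\gamma)+(\alpha+jk),\qquad(\beta(\gamma)|\alpha+jk)=-1.\tag{1.1}$$

For $a\in\Lambda$, the Eichler transvection $t(k,a)$ is the isometry

$$\lambda\mapsto\lambda-(a|\lambda)k+(k|\lambda)a-\tfrac12a^2(k|\lambda)k .$$

The map $a\mapsto t(k,a)$ is a homomorphism. Let $\mathcal E$ be the group generated by all $t(k,a)$ and $t(f,a)$.

**Lemma 1.1** (Eichler, see [GHS], Lemma 3.2 and Proposition 3.3). *Let $Q=U\oplus U\oplus L$.*

*(i) Any vector of $Q$ can be made orthogonal to the first plane by an isometry of $U\oplus U$.*

*(ii) If $Q$ is non-degenerate, $\mathcal E$ is transitive on the unimodular vectors of each norm.*

The full group $O(Q)$ is transitive on these vectors in the degenerate case too. Indeed, for $r$ in the radical and $\mu\in Q$, the map $\lambda\mapsto\lambda+(\lambda|\mu)r$ is an isometry. In particular, every unimodular vector has level one in some decomposition $U\oplus U\oplus L$.

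**Lemma 1.2.** *Let $Q=U\oplus U\oplus L$ and let $\lambda$ be outside the radical. Then there is $\alpha\in\Delta$ such that $(\alpha|\lambda)\neq0$ and $\lambda\pm\alpha$ are unimodular.*

*Proof.* We may assume $\lambda\in\Lambda$. Take $\alpha=\beta(\gamma)$ with $(\gamma|\lambda)\ne0$. ∎

An *$A_2$-pair* is a pair $\alpha,\alpha'\in\Delta$ with $(\alpha|\alpha')=-1$. Its sum lies in $\Delta$. The *closure* of a subset of $\Delta$ is obtained by repeatedly adjoining sums of $A_2$-pairs.

**Lemma 1.3.** *Let $Q=U\oplus U\oplus L$ be non-degenerate, with $L\supset A_2$.*

*(i) $\Delta$ is the closure of the set of its elements of level $\pm1$.*

*(ii) For every $\beta\in\Delta$, the closure of $\{\pm\beta\}\cup\{\alpha\in\Delta:|(\alpha|\beta)|\le1\}$ is $\Delta$.*

*(iii) $\Delta$ generates $Q$. An odd map from $\Delta$ to an abelian group that is additive on $A_2$-pairs extends to a homomorphism on $Q$.*

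*(iv) $W\supset\mathcal E$.*

*Proof.* Let $u,v$ be the standard basis of the second plane. Let $A\subset\Delta(\Lambda)$ consist of the vectors $a+iu$, with $a$ a root of $A_2$ and $i\in\mathbb Z$, and the vectors $v+\ell+(1-\ell^2/2)u$, with $\ell\in L$. The set $A$ generates $\Lambda$, so $\Delta$ generates $Q$. The graph on $A$ whose edges are the $A_2$-pairs is connected. Since $t(k,\alpha)=s_\alpha s_{\alpha+k}$ for $\alpha\in A$, and similarly for $f$, we get (iv).

Put $\beta=f+k$ and let $\Sigma$ be the closure of

$$\Sigma_0=\{\pm\beta\}\cup\{\alpha+jk:\alpha\in\Delta(\Lambda),\ |j|\le1\}.$$

Each $\alpha\in A$ lies in a root system $\Phi\subset\Delta(\Lambda)$ of type $A_2$, and $\Phi+\mathbb Zk\subset\Sigma$. By (1.1), $\Sigma$ contains all roots of level $\pm1$. Conversely, (1.1) writes each $\alpha+jk$ as the sum of an $A_2$-pair of levels $1$ and $-1$. Hence $\Sigma$ is the closure of the roots of level $\pm1$, and it is invariant under the stabilizer of $k$.

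Since $(\beta|\alpha+jk)=j$, the reflection $s_\beta$ maps $\Sigma_0$ into $\Sigma$, so it preserves $\Sigma$. As $s_\beta k=-f$, the set $\Sigma$ is $\mathcal E$-invariant. Lemma 1.1 gives $\Sigma=\Delta$. This proves (i) and, by transitivity, (ii).

Let $\varphi$ be a map as in (iii). For an $A_2$-pair in $A$, the sum $\varphi(\alpha+jk)+\varphi(\alpha'+j'k)$ depends only on $j+j'$. By connectedness, $\kappa=\varphi(\alpha+(j+1)k)-\varphi(\alpha+jk)$ is independent of $j$ and of $\alpha\in A$. Set

$$\psi(\gamma)=\varphi(\beta(\gamma))+(\gamma^2/2)\kappa .$$

Then (1.1) gives $\psi(\gamma+\alpha)-\psi(\gamma)=\varphi(\alpha)$ for all $\gamma\in\Lambda$ and $\alpha\in A$. So $\psi-\psi(0)$ is a homomorphism on $\Lambda$. Extend it to $Q$ by $k\mapsto\kappa$, $f\mapsto\psi(0)-\kappa$. The extension agrees with $\varphi$ in levels $\pm1$, and hence everywhere by (i). ∎

## 2. The Lie algebra of physical states.

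We refer to [K2] for vertex algebras. From now on $Q$ contains a hyperbolic plane. The lattice vertex algebra is $V_Q=\bigoplus_{\lambda\in Q}F_\lambda$, where $F_\lambda$ is the space of polynomials in the oscillators $\xi(-j)$, $\xi\in\mathfrak h$, $j\ge1$, applied to $e^\lambda$. We have $e^\lambda e^\mu=\varepsilon(\lambda,\mu)e^{\lambda+\mu}$ and

$$Y(e^\lambda,z)=E^-(\lambda,z)E^+(\lambda,z)e^\lambda z^{\lambda(0)},\qquad E^\pm(\lambda,z)=\exp\Big(-\sum_{\pm j>0}\frac{\lambda(j)}jz^{-j}\Big).$$

The Virasoro operators $L_n$ with $n\ge-1$ act on $V_Q$ even when $Q$ is degenerate. To see this, embed $Q$ in a non-degenerate lattice and restrict.

Let $P^h$ be the space of vectors of conformal weight $h$ that are killed by all $L_n$, $n>0$. The Lie algebra of physical states [Bo] is

$$\mathfrak g=\mathfrak g(Q)=P^1/L_{-1}P^0,\qquad[a,b]=\operatorname{Res}_zY(a,z)b .$$

It acts on $P^1$. It is $Q$-graded, with $\mathfrak g_0=\mathfrak h$ and $\mathfrak g_\lambda=0$ for $\lambda^2>2$.

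For $\alpha^2=2$ we have $\mathfrak g_\alpha=\mathbb Ce^\alpha$, and the $e^\alpha$ satisfy (0.1). For isotropic $\delta\ne0$, the map $\xi\mapsto x_\delta(\xi)=\xi(-1)e^\delta$ identifies $\mathfrak g_\delta$ with $\delta^\perp/\mathbb C\delta$. We put $x_0(\xi)=\xi$. Taking residues gives

$$[e^{\alpha+\delta},e^{-\alpha}]=\varepsilon(\alpha+\delta,-\alpha)\,x_\delta(\alpha)\qquad\text{if }(\alpha|\delta)=0,\tag{2.1}$$

$$[x_\delta(\xi),e^\alpha]=\varepsilon(\delta,\alpha)\begin{cases}(\xi|\alpha)e^{\alpha+\delta}&\text{if }(\alpha|\delta)=0,\\ x_{\alpha+\delta}\big(\xi+(\xi|\alpha)\delta\big)&\text{if }(\alpha|\delta)=-1.\end{cases}\tag{2.2}$$

With $c=(\xi|\xi')-(\xi|\delta')(\xi'|\delta)$, we also get

$$[x_\delta(\xi),x_{\delta'}(\xi')]=\varepsilon(\delta,\delta')\begin{cases}x_{\delta+\delta'}\big((\xi|\delta')\xi'-(\xi'|\delta)\xi+c\,\delta\big)&\text{if }(\delta|\delta')=0,\\ c\,e^{\delta+\delta'}&\text{if }(\delta|\delta')=1.\end{cases}\tag{2.3}$$

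A change of $\varepsilon$ only changes the signs of the $e^\lambda$. Whenever a decomposition $Q=U\oplus\Lambda$ is fixed, we choose $\varepsilon(k,Q)=\varepsilon(U,\Lambda)=\varepsilon(\Lambda,U)=1$.

We recall the light-cone description of $P^h$. Let $\lambda$ be outside the radical. Choose isotropic $k,f\in\mathfrak h$ with $(k|f)=(k|\lambda)=1$, and let $\mathfrak h'$ be their orthogonal complement. Let $\rho$ be the map on $F_\lambda$ that sets every $k(-j)$ equal to zero.

**Lemma 2.1.** *The map $\rho$ is an isomorphism from $P^h\cap F_\lambda$ onto the conformal weight $h$ part of the space of polynomials in $f(-j)$ and $\mathfrak h'(-j)$ applied to $e^\lambda$.*

*Proof.* Grade $F_\lambda$ by the number of $k$-oscillators minus the number of $f$-oscillators. For $n>0$, the operator $L_n$ is $n\,\partial/\partial k(-n)$ plus terms that do not lower this degree. Take a basis of the functionals that factor through $\rho$, and compose them with the ordered monomials in the $L_n$, $n>0$. Their leading terms form a basis of the graded dual $F_\lambda^*$. Hence $F_\lambda^*$ is the direct sum of $\sum_{n>0}F_\lambda^*L_n$ and the space of functionals that factor through $\rho$. Dualizing gives the claim. ∎

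The operator $L_{-1}$ is injective on $F_\lambda$, since it is multiplication by $\lambda(-1)$ plus a derivation preserving the polynomial degree. Therefore (0.2) holds for every $\lambda$ outside the radical.

For non-degenerate $Q$, the algebra $\mathfrak g$ has an invariant form extending the form on $\mathfrak h$, with $[a,b]=(a|b)\lambda$ for $a\in\mathfrak g_\lambda$, $b\in\mathfrak g_{-\lambda}$.

**Proposition 2.2** ([Br], [GT]; see also [GN]). *Let $Q$ be non-degenerate. The invariant form on $\mathfrak g$ is non-degenerate if $d\ne26$. If $d=26$, the quotient by its radical has root multiplicities $p_{24}(1-\lambda^2/2)$.*

Indeed, Brower's spectrum generating algebra identifies $\mathfrak g_\lambda$, with its form, with the degree $1-\lambda^2/2$ part of the tensor product of the Fock space of $d-2$ bosons and the vacuum Virasoro module of central charge $26-d$. The vacuum module is irreducible unless the central charge is $1-6(p-q)^2/pq$ with coprime $p,q\ge2$ [W]. The only such integer is $0$, where the irreducible quotient is trivial. We use Proposition 2.2 only for the statements on simplicity and in section 7.

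## 3. Toroidal subalgebras and generation by real roots.

Let $Q=U\oplus\Lambda$, and let $u,v\in\Lambda$ be the standard basis of a second hyperbolic plane. Put $\Pi=\mathbb Zk\oplus\mathbb Zu$. Let $\mathfrak b$ be the subalgebra generated by $\mathfrak g_{\pm k}$ and $\mathfrak g_{\pm u}$.

**Lemma 3.1.** *The algebra $\mathfrak b$ contains $\mathfrak g_{\pm u+nk}$ for all $n$, and $\mathfrak g_{nk}$ for $n\ne0$.*

*Proof.* It suffices to show that $[\mathfrak g_\delta,\mathfrak g_{\delta'}]=\mathfrak g_{\delta+\delta'}$ for linearly independent $\delta,\delta'\in\Pi$. In (2.3) fix $\xi'\perp\delta'$ with $(\xi'|\delta)=1$.

For $\xi\in\Pi^\perp$ with $(\xi|\xi')=0$, the bracket is $\pm x_{\delta+\delta'}(\xi)$. These $\xi$ form a complement to $\mathbb C(\delta+\delta')$ in $\Pi^\perp$. For $\xi\perp\delta$ with $(\xi|\delta')=1$, we obtain $x_{\delta+\delta'}(\eta)$ with $(\eta|\delta)\ne0$. This is the one remaining direction. ∎

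**Proposition 3.2.** *If $\lambda$ has level one, then $\mathfrak g_\lambda$ lies in the $\mathfrak b$-module generated by the vectors $e^\beta$, $\beta\in\Delta\cap(\lambda+\Pi)$.*

*Proof.* We prove this in the $\mathfrak b$-module $P=\bigoplus_{\mu\in\lambda+\Pi}P^1\cap F_\mu$. Let $\gamma_0$ be the $\Lambda$-component of $\lambda$. By Lemma 2.1, $\rho$ identifies $P$ with

$$\mathbb C[f(-1),f(-2),\dots]\otimes\bigoplus_{\gamma\in\gamma_0+\mathbb Zu}F^\Lambda_\gamma,\tag{3.1}$$

where $F_\gamma^\Lambda\subset V_\Lambda$. The $k$-component of the momentum is omitted, since it is fixed by the conformal weight. Filter (3.1) by the degree in the variables $f(-j)$.

For $j>0$, the operator $k(j)=j\,\partial/\partial f(-j)$ commutes with $\rho$ and lowers the degree. We claim that

$$\deg\rho(f(j)m)\le\deg\rho(m)\qquad\text{for }m\in P,\ j>0 .$$

The equation $\rho(L_jm)=0$ expresses $\rho(f(j)m)$ through the vectors $k(i)\rho(f(j-i)m)$, $0<i<j$, and operators applied to $\rho(m)$ that do not raise the degree. So the claim follows by induction on $j$.

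The element $x_\delta(\xi)$ acts as $\operatorname{Res}_z:\!\xi(z)Y(e^\delta,z)\!:$. After applying $\rho$, the factor $Y(e^{nk},z)$ becomes $z^n$ plus terms that lower the degree. Put $f_+(z)=\sum_{j\ge1}f(-j)z^{j-1}$. The leading terms of the action on (3.1) are then

$$
\begin{aligned}
x_{nk}(\xi)&\mapsto\xi(n),\qquad\xi\in\mathbb C\otimes\Lambda,\\
x_{\pm u+nk}(k)&\mapsto\operatorname{Res}_zz^{n-1}Y(e^{\pm u},z),\\
x_{u+nk}(f-nv)&\mapsto\operatorname{Res}_zz^nf_+(z)Y(e^u,z).
\end{aligned}
$$

The first two have degree 0 and the third has degree 1. All these elements lie in $\mathfrak b$ by Lemma 3.1.

Consider the associated graded space of the submodule generated by the $e^\beta$. It contains every $1\otimes e^\gamma$ and is stable under the operators just listed. The product of $f_+(z)Y(e^u,z)$ and $Y(e^{-u},z)$ is $f_+(z)$, and on any vector each coefficient of this product is a finite sum. So the space is also stable under multiplication by every $f(-j)$. Hence it is the whole of (3.1). ∎

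**Theorem 3.3.** *Let $Q=U\oplus U\oplus L$, where the form on $L$ is not identically zero.*

*(i) The vectors $e^\alpha$, $\alpha\in\Delta$, generate $\mathfrak g(Q)$.*

*(ii) Let $Q$ be non-degenerate. If $d\ne26$, then $\mathfrak g(Q)$ is simple. If $d=26$, the radical of the invariant form is non-zero and contains every proper ideal.*

*Proof.* Let $H$ be the subalgebra generated by the $e^\alpha$. The roots $v+\ell+(1-\ell^2/2)u$ span $\mathbb C\otimes\Lambda$, because $\ell^2$ is not identically zero. Likewise the roots $\beta(\gamma)$ span $\mathfrak h$, so $H\supset\mathfrak h$.

By (2.1), $H$ contains $\mathfrak g_\delta$ for $\delta$ in the radical and for $\delta=k$. By symmetry it contains $\mathfrak g_\delta$ for every unimodular isotropic $\delta$. Proposition 3.2 now gives $H\supset\mathfrak g_\lambda$ for every unimodular $\lambda$.

For any other $\lambda$ outside the radical, take $\alpha$ from Lemma 1.2. Both $e^{\alpha}$ and $e^{-\alpha}$ kill $(\mathfrak g/H)_\lambda$. Their bracket acts on this space by the non-zero scalar $-(\alpha|\lambda)$. So the space is zero, and (i) follows.

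In (ii) every ideal $I$ is graded. If $I$ is not contained in the radical of the form, it contains a non-zero $h\in\mathfrak h$. It then contains $e^\alpha$ and $\alpha$ whenever $(\alpha|h)\ne0$. These $\alpha$ span $\mathfrak h$, since $\beta(\gamma)$ is polynomial in $\gamma$ and its values span $\mathfrak h$. Thus $I\supset\mathfrak h$ and $I=\mathfrak g$. It remains to apply Proposition 2.2 and to compare its multiplicities with (0.2). ∎

## 4. Chevalley relations and isotropic roots.

In sections 4–6 we assume that

$$Q=U\oplus U\oplus U\oplus L\ \text{ is non-degenerate and }L\supset A_2.\tag{4.1}$$

For every unimodular isotropic $k$, Lemma 1.3 then applies both to $Q$ and to $\Lambda$. Let $G=G(Q)$, and let $\pi:G\to\mathfrak g$ be the graded homomorphism with $e_\alpha\mapsto e^\alpha$.

**Lemma 4.1.** *Each $\operatorname{ad}e_\alpha$ is locally nilpotent. The automorphism $n_\alpha=\exp(\operatorname{ad}e_\alpha)\exp(\operatorname{ad}e_{-\alpha})\exp(\operatorname{ad}e_\alpha)$ sends $e_\beta$ to $\pm e_{s_\alpha\beta}$.*

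*Proof.* For $\beta=\pm\alpha$ or $|(\alpha|\beta)|\le1$, both statements follow from (0.1) by a computation in rank at most two. By Lemma 1.3(ii), the other $e_\beta$ are obtained from these by brackets along $A_2$-pairs. ∎

For a unimodular isotropic $k$, put

$$\Delta_k=\Delta(\Lambda)+\mathbb Zk,\qquad\mathcal N_k=\{u+nk:\ u\text{ isotropic and unimodular in }\Lambda,\ n\in\mathbb Z\}.$$

These are the vectors of norm 2 and of norm 0 that are unimodular in the lattice $k^\perp$. So they do not depend on $f$. Note that $k'\in\mathcal N_k$ implies $k\in\mathcal N_{k'}$.

For $\delta=nk\neq0$, let $X_\delta\subset G$ be the span of the elements

$$\tilde x_\delta(\alpha)=\varepsilon(\alpha+\delta,-\alpha)[e_{\alpha+\delta},e_{-\alpha}],\qquad\alpha\in\Delta_k .$$

By Lemma 4.1, $n_\alpha X_\delta=X_{s_\alpha\delta}$. We also put $X_0=\mathfrak h$.

**Lemma 4.2.** *The map $\pi:X_\delta\to\mathfrak g_\delta$ is an isomorphism.*

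*Proof.* Let $\alpha,\alpha'$ be an $A_2$-pair in $\Delta(\Lambda)$, spanning a root system $\Phi$. The root vectors of $\pm\alpha$, $\pm\alpha'$, $\pm(k-\alpha-\alpha')$ satisfy the Serre relations of $A_2^{(1)}$. They generate a subalgebra $G_\Phi$ that contains all $e_{\gamma+jk}$, $\gamma\in\Phi$.

Thus $G_\Phi$ is a quotient of the derived affine algebra ([K1], Theorem 9.11). Its image in $\mathfrak g$ has the full root multiplicities and Cartan subalgebra of that algebra. Hence $\pi$ is injective on $G_\Phi$.

By Lemma 1.1, every root in $\Delta(\Lambda)$ lies in such a $\Phi$. So (2.1) shows that $\tilde x_\delta(\alpha+jk)=\tilde x_\delta(\alpha)$, and that $\tilde x_\delta$ is odd and additive on $A_2$-pairs. By Lemma 1.3(iii) it extends to a linear map from $\mathbb C\otimes\Lambda$ onto $X_\delta$. The composition with $\pi$ is the isomorphism $x_\delta$. ∎

Let $G^\circ$ be the sum of all $\mathbb Ce_\alpha$ and all $X_\delta$, including $X_0$. The map $\pi$ is injective on $G^\circ$, and we write $x_\delta(\xi)$ also for the preimage in $X_\delta$. Any bracket that is known to lie in $G^\circ$ is given by (2.1)–(2.3).

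**Lemma 4.3.** *Let $k,k'$ be unimodular isotropic vectors, $\delta=nk\ne0$ and $\alpha\in\Delta$.*

*(i) If $(\alpha|\delta)>0$, then $[e_\alpha,X_\delta]=0$.*

*(ii) If $(\alpha|k)=-1$, then $\operatorname{ad}e_\alpha=n_\alpha$ on $X_k$, so $[e_\alpha,X_k]=X_{k+\alpha}$.*

*(iii) If $\alpha\in\Delta_k$, then $[X_\delta,e_\alpha]\subset\mathbb Ce_{\alpha+\delta}$. Also $[X_\delta,X_{mk}]\subset X_{\delta+mk}$.*

*(iv) If $(k|k')=1$, then $[X_k,X_{k'}]\subset\mathbb Ce_{k+k'}$.*

*(v) If $k'\in\mathcal N_k$, then $[X_\delta,X_{k'}]\subset X_{k'+\delta}$.*

*Proof.* (i) In $\tilde x_\delta(\gamma)$ we may shift $\gamma$ by a multiple of $k$ so that $-(\alpha|\delta)\le(\alpha|\gamma)\le0$. Then $e_\alpha$ commutes with both $e_{\gamma+\delta}$ and $e_{-\gamma}$.

(ii) By (i), $X_k$ consists of lowest weight vectors of weight $-1$ for the $sl_2$ of $\alpha$. They generate two-dimensional modules.

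(iii) Let $\bar\alpha$ be the $\Lambda$-component of $\alpha$. By Lemma 1.3(ii), $X_\delta$ is spanned by the $\tilde x_\delta(\gamma)$ where $\gamma\in\Delta(\Lambda)$ is either orthogonal to $\bar\alpha$ or lies with it in some $\Phi$. In the first case the bracket is zero. In the second it is computed in $G_\Phi$. The other assertion follows by the Jacobi identity.

(iv) The space $X_{k'}$ is spanned by the $[e_{\gamma+k'},e_{-\gamma}]$, with $\gamma$ a unimodular root of the orthogonal complement of $k,k'$. By (i), $X_k$ commutes with $e_{\gamma+k'}$. By (iii), $[X_k,e_{-\gamma}]\subset\mathbb Ce_{k-\gamma}$. Finally, $\gamma+k'$ and $k-\gamma$ form an $A_2$-pair.

(v) The space $X_\delta$ is spanned by the $[e_{\gamma+\delta},e_{-\gamma}]$ with $\gamma\in\Delta(\Lambda)$ and $(\gamma|k')=1$. By (i), $e_{\gamma+\delta}$ commutes with $X_{k'}$. Applying (ii) twice gives $[e_{\gamma+\delta},[e_{-\gamma},X_{k'}]]=X_{k'+\delta}$. ∎

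Fix $k,f,u,v$ as in section 3. For $\alpha\in\Delta(\Lambda)$ and $\xi\in\mathbb C\otimes\Lambda$, form the series

$$e_\alpha(z)=\sum_ne_{\alpha+nk}z^{-n-1},\qquad\xi(z)=\sum_nx_{nk}(\xi)z^{-n-1},\qquad y(z)=\sum_ny_nz^{-n-2},\tag{4.2}$$

where $y_n=x_{u+nk}(f-nv)$.

We need a companion of $y(z)$. Take $\gamma\in\Lambda$ of norm $-2$ orthogonal to $u$ and $v$, and put $w=\gamma-u-v$. Then $\alpha_1=w-v$ and $\alpha_2=u-w$ lie in $\Delta(\Lambda)$, and $s_{\alpha_1}v=w$, $s_{\alpha_2}w=u$. Set

$$y'(z)=(n_{\alpha_2}n_{\alpha_1})^{-1}y(z),\qquad\text{so that }y'_n\in X_{v+nk}.$$

Lemma 4.3(ii) gives

$$y'(z)=\pm[e_{-\alpha_1},[e_{-\alpha_2},y(z)]],\qquad y(z)=\pm[e_{\alpha_2},[e_{\alpha_1},y'(z)]].\tag{4.3}$$

**Lemma 4.4.** *Any two of the series (4.2), equal or not, are local.*

*Proof.* Two series are local if, for fixed $m+n$, the bracket $[a_m,b_n]$ is a polynomial in $m$ of uniformly bounded degree. We use Dong's lemma [K2]: if $a,b,c$ are pairwise local, then $a$ is local with $[\operatorname{Res}b,c(z)]$.

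The series $e_\alpha(z)$ and $e_\beta(z)$ are local when $\beta=\pm\alpha$ or $|(\alpha|\beta)|\le1$, by (0.1) and Lemma 4.2. Dong's lemma and Lemma 1.3(ii) extend this to all $\beta$.

The series $y(z)$ is local with $e_\alpha(z)$ when $(\alpha|u)=\pm1$, by Lemma 4.3(i),(ii) and (2.2). Dong's lemma and Lemma 1.3(i) extend this to all $\alpha$. Since $\alpha(z)=\pm[e_\alpha,e_{-\alpha}(z)]$, all pairs involving $\xi(z)$ are local too.

By (4.3), $y'(z)$ is local with every $e_\alpha(z)$. By Lemma 4.3(iv), (2.2) and (2.3), it is local with $y(z)$. The second formula in (4.3) and Dong's lemma now show that $y(z)$ is local with itself. ∎

## 5. The level one module.

Let $\mathfrak a(k)\subset G$ be the subalgebra generated by $\mathfrak h$, the $e_\alpha$ with $\alpha\in\Delta_k$, and the $X_\delta$ with $\delta\in\mathcal N_k$. It contains all $X_{nk}$. Let $M(k)\subset G$ be the $\mathfrak a(k)$-module generated by the $e_\beta$ of level one. Denote by $\mathfrak g^{(1)}$ the level one part of $\mathfrak g$.

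**Proposition 5.1.** *(i) The map $\pi:M(k)\to\mathfrak g^{(1)}$ is an isomorphism.*

*(ii) Each component of $M(k)$ of positive depth is spanned by brackets $[a,m]$, where $a$ lies in $X_{nk}$ with $n\neq0$ or in $X_{u+nk}$, and $m\in M(k)$ has smaller depth.*

*Proof.* Write $M=M(k)$. Surjectivity follows from Proposition 3.2.

We first reduce the set of generators of $\mathfrak a(k)$. The space $X_{u+nk}$ is spanned by $y_n$ and the elements $x_{u+nk}(\xi)$, $\xi\in\Pi^\perp$, which we call *transversal*. Transversal elements are combinations of $\tilde x_{u+nk}(\alpha+jk)$, with $\alpha$ a unimodular root of the complement of $u,v$ in $\Lambda$. So they are combinations of brackets of coefficients of the series $e_\alpha(z)$. By Lemmas 1.1 and 1.3(iv), every vector of $\mathcal N_k$ is $W(\Lambda)$-conjugate to some $u+nk$. Hence $\mathfrak a(k)$ is generated by $\mathfrak h$ and the coefficients of (4.2).

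*Step 1: the series (4.2) act on $M$ as fields.* We must show that they produce only finitely many negative powers of $z$ from each vector. For the generators $e_\beta$ this follows from (0.1) and Lemma 4.3(i).

Suppose it holds for $m$, and let $a,b$ be two of the series. For large $r$,

$$(z-w)^rb(w)a(z)m=(z-w)^ra(z)b(w)m .$$

The powers of $w$ on the right are bounded below. The powers of $z$ in $b(w)a(z)m$ are bounded below, so we may divide by $(z-w)^r$, expanding in $z/w$. This shows that the property holds for every coefficient of $a(z)m$.

*Step 2: $M$ is a tensor product.* For $\alpha\in\Delta(\Lambda)$, the coefficients of $e_{\pm\alpha}(z)$ generate an action of $\widehat{sl}_2$ of level one. It is integrable by Lemma 4.1 and restricted by Step 1. Such a module is a direct sum of level one integrable highest weight modules [DLM], and these have the realization of [FK]. Therefore

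$$e_\alpha(z)=E^-(\alpha,z)E^+(\alpha,z)S_\alpha z^{\alpha(0)},\qquad S_\alpha S_{-\alpha}=-1,$$

for some operators $S_\alpha$. Here $\xi(n)=\operatorname{ad}x_{nk}(\xi)$. These operators form a Heisenberg algebra by Lemma 4.3(iii), and its positive part acts locally nilpotently. Since $[\xi(n),e_\alpha(z)]=(\xi|\alpha)z^ne_\alpha(z)$, each $S_\alpha$ commutes with all $\xi(n)$, $n\ne0$.

The relation $[e_\alpha(z),e_\beta(w)]=0$ for $(\alpha|\beta)\ge0$ gives

$$S_\alpha S_\beta=(-1)^{(\alpha|\beta)}S_\beta S_\alpha .$$

Replacing $\beta$ by $-\beta$ extends this to all pairs. For an $A_2$-pair, (0.1) then gives $S_\alpha S_\beta=\varepsilon(\alpha,\beta)S_{\alpha+\beta}$.

Thus the operators $S_\alpha\otimes e^\alpha$ on $M\otimes\mathbb C_\varepsilon[\Lambda]$ commute and satisfy the hypothesis of Lemma 1.3(iii). It follows that the $S_\alpha$ extend to an action of the twisted group algebra $\mathbb C_\varepsilon[\Lambda]$. By the representation theory of the Heisenberg algebra ([K1], §9.13),

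$$M=V_\Lambda\otimes\Omega,\qquad\Omega=\{m\in M:\xi(n)m=0\text{ for all }\xi\text{ and }n\ge0\}.$$

The series $e_\alpha(z)$ and $\xi(z)$ act as the usual vertex operators on the first factor. The space $\Omega$ is graded by depth, and the depth on $M$ is the oscillator degree plus the degree in $\Omega$. Let $\omega_0=e_{f+k}\in\Omega$. By (1.1), $e_{\beta(\gamma)}=\pm e^\gamma\otimes\omega_0$.

The same argument gives $\mathfrak g^{(1)}=V_\Lambda\otimes\overline\Omega$, compatibly with $\pi$. By (0.2), $\overline\Omega$ is one-dimensional in degree 0, and it vanishes in degree 1 and in negative degrees.

*Step 3: the action of $y(z)$.* Restrict the action of $y(z)$ on $\mathfrak g^{(1)}$ to $V_\Lambda\otimes\overline\Omega_0$ and project back to this subspace. This defines a field $R(z)$ on $V_\Lambda$. On $M$ put

$$D(z)=\operatorname{ad}y(z)-R(z)\otimes1 .$$

By Lemma 4.3(v) and (2.3), $[\xi(m),y_n]$ equals $(\xi|u)y_{m+n}$ plus a transversal element. A transversal element acts on $M$ and on $\mathfrak g^{(1)}$ by one and the same operator on $V_\Lambda$. So $R(z)$ satisfies the same commutation relation as $y(z)$, and

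$$[\xi(m),D(z)]=(\xi|u)z^mD(z).$$

As in [LW], this means that $D(z)=Y(e^u,z)\otimes T^\gamma(z)$ on $F_\gamma^\Lambda\otimes\Omega$, for a series $T^\gamma(z)$ of operators on $\Omega$.

Let $\alpha\in\Delta(\Lambda)$ with $(\alpha|u)=1$. By Lemma 4.3(i), $e_\alpha(w)$ commutes with $y(z)$, hence with $R(z)$ and $D(z)$. The matrix coefficient of this relation from $e^\gamma$ to $e^{\gamma+u+\alpha}$ gives $(z-w)(T^{\gamma+\alpha}(z)-T^\gamma(z))=0$. So $T^{\gamma+\alpha}=T^\gamma$. These $\alpha$ generate $\Lambda$, by Lemma 1.3. Therefore

$$\operatorname{ad}y(z)=R(z)\otimes1+Y(e^u,z)\otimes T(z),\qquad T(z)=\sum_nT_nz^{-n-2},\tag{5.1}$$

where $T_n$ lowers the degree in $\Omega$ by $n$.

We claim that

$$T_n\omega_0=0\qquad\text{for }n\ge-1.\tag{5.2}$$

For such $n$, the vector $[y_n,e_{f+k}]$ lies in $G^\circ$ by Lemma 4.3(i)–(iii). The vector $R_n\mathbf 1\otimes\omega_0$ is zero, a multiple of $e_{\beta(u)}$, or an element of $[X_{-k},e_{\beta(u)}]$. So it lies in $G^\circ$ as well. The two vectors have the same image under $\pi$, because $\mathfrak g^{(1)}$ agrees with $V_\Lambda\otimes\overline\Omega_0$ in depth at most 1. Hence they are equal, and (5.2) follows.

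*Step 4: the $T_n$ and the identity span a Lie algebra.* The automorphism $n_{\alpha_2}n_{\alpha_1}$ acts on $M$ through an automorphism of the vertex algebra $V_\Lambda$. Conjugating (5.1) by it gives

$$\operatorname{ad}y'(w)=R'(w)\otimes1\pm Y(e^v,w)\otimes T(w).$$

By Lemma 4.3(iv), $[y(z),y'(w)]$ acts on the factor $V_\Lambda$ only. Take its matrix coefficient in $V_\Lambda$ from $\mathbf 1$ to $e^{u+v}$.

The fields $Y(e^u,z)$ and $Y(e^v,w)$ commute, and this matrix coefficient of their product is $\pm(z-w)$. So the terms quadratic in $T$ contribute $\pm(z-w)[T(z),T(w)]$. By homogeneity, each coefficient of the remaining terms is a combination of a single $T_j$ and the identity.

Let $\mathfrak t$ be the span of the identity and all $T_j$. We have shown that

$$[T_{m+1},T_n]\equiv[T_m,T_{n+1}]\pmod{\mathfrak t}.$$

Thus the class of $[T_m,T_n]$ modulo $\mathfrak t$ depends only on $m+n$. It is also skew-symmetric in $m$ and $n$, so it is zero.

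*Step 5: counting.* By (5.1), the subspace $V_\Lambda\otimes U(\mathfrak t)\omega_0$ is $\mathfrak a(k)$-invariant. It contains the generators of $M$, so it equals $M$. By (5.2) and the Poincaré–Birkhoff–Witt theorem, $\Omega$ is spanned by the vectors

$$T_{-n_1}\cdots T_{-n_r}\omega_0,\qquad n_1\ge\dots\ge n_r\ge2 .$$

So a component of $M$ of depth $n$ has dimension at most the coefficient of $q^n$ in

$$\prod_{j\ge1}(1-q^j)^{-(d-2)}\prod_{j\ge2}(1-q^j)^{-1}.$$

This coefficient is the number (0.2). Together with surjectivity, this proves (i).

For (ii), vectors of positive oscillator degree have the required form, with $a\in X_{-jk}$, $j>0$. Now let $\omega\in\Omega$ be homogeneous and $n\ge2$. By (5.1), a suitable $y_m$ sends $e^{\gamma-u}\otimes\omega$ to $\pm e^\gamma\otimes T_{-n}\omega$ plus vectors of positive oscillator degree. This covers the remaining vectors. ∎

## 6. The presentation theorem.

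**Theorem 6.1.** *Let $Q=U\oplus U\oplus U\oplus L$ be a non-degenerate even lattice of rank $d$, with $L\supset A_2$. Then the Lie algebra $G(Q)$ defined by (0.1) is isomorphic to $\mathfrak g(Q)$. In particular, its root multiplicities are given by (0.2), and it is simple if and only if $d\ne26$.*

*Proof.* By Theorem 3.3, $\pi$ is surjective. Fix $k$ and write $\mathfrak a=\mathfrak a(k)=\mathfrak a(-k)$ and $M^\pm=M(\pm k)$. The main point is the inclusion

$$[M^+,M^-]\subset\mathfrak a.\tag{6.1}$$

Let $k'\in\mathcal N_k$ and $\Pi=\mathbb Zk\oplus\mathbb Zk'$. Let $\tilde{\mathfrak b}\subset G$ be generated by $X_{\pm k}$ and $X_{\pm k'}$. It lies in both $\mathfrak a(k)$ and $\mathfrak a(k')$. Let $B_\lambda$ be the degree $\lambda$ part of the $\tilde{\mathfrak b}$-module generated by the $e_\beta$, $\beta\in\Delta\cap(\lambda+\Pi)$. We record two facts.

(a) *If $(\lambda|k)=\pm1$, then $B_\lambda=M(\pm k)_\lambda$.* Indeed, $B_\lambda\subset M(\pm k)_\lambda$. Choosing $f$ orthogonal to $k'$, we see from Proposition 3.2 that $\pi(B_\lambda)=\mathfrak g_\lambda$. By Proposition 5.1, $\pi$ is injective on $M(\pm k)$.

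(b) *If $(\lambda|k)=0$ and $(\lambda|k')=\pm1$, then $B_\lambda\subset\mathfrak a(k)$.* Indeed, the roots in $\lambda+\Pi$ then belong to $\Delta_k$.

Both facts also hold with $k$ and $k'$ interchanged.

Let $x\in M^+_\lambda$ and $x'\in M^-_\mu$, and write $\lambda+\mu=\gamma+jk$ with $\gamma\in\Lambda$. Suppose first that $\gamma$ is unimodular in $\Lambda$. Since $\Lambda$ contains two hyperbolic planes, there is an isotropic $u\in\Lambda$ with $(u|\gamma)=1$. Put $k'=u+(u|\mu)k$. Then

$$k'\in\mathcal N_k,\qquad(k'|\mu)=0,\qquad(k'|\lambda)=1 .$$

By (a) and (b), we have $x\in B_\lambda=M(k')_\lambda$ and $x'\in B_\mu\subset\mathfrak a(k')$. Therefore

$$[x,x']\in M(k')_{\lambda+\mu}=B_{\lambda+\mu}\subset\mathfrak a(k).$$

Consider now the $\mathfrak a$-module $C=(\mathfrak a+[M^+,M^-])/\mathfrak a$. We have shown that it has no degrees $\gamma+jk$ with $\gamma$ unimodular. Apply Lemma 1.2 to $\Lambda$, as in the proof of Theorem 3.3. It follows that all degrees of $C$ lie in $\mathbb Zk$.

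Hence $C$ is killed by the $e_\alpha$ with $\alpha\in\Delta_k$, by the $X_{nk}$ with $n\ne0$, and by the $X_\delta$ with $\delta\in\mathcal N_k$. For any such element $a$, the induced pairing $M^+\times M^-\to C$ satisfies

$$\langle[a,x],x'\rangle=-\langle x,[a,x']\rangle .$$

Take homogeneous $x,x'$ whose degrees add up to $jk$. The depth of $x'$ then exceeds the depth of $x$ by $j$. By Proposition 5.1(ii), we may lower both depths until one of them is zero, keeping their difference equal to $j$.

If $j=0$, we are left with $[e_\beta,e_{-\beta}]\in\mathfrak h\subset\mathfrak a$. If $j\ne0$, the other vector has positive depth, and we apply Proposition 5.1(ii) to it. This produces vectors of negative depth, which vanish. So $C=0$, and (6.1) is proved.

Let $H^\pm$ be the subalgebras generated by $M^\pm$. By (6.1) and the Jacobi identity, $H^-\oplus\mathfrak a\oplus H^+$ is a subalgebra of $G$, and its level one part is $M^+$. It contains $\mathfrak h$ and all root vectors of level $\pm1$. By Lemma 1.3(i), it equals $G$.

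Proposition 5.1 now shows that $K=\ker\pi$ vanishes in level one. As $k$ was arbitrary, $K_\lambda=0$ for every unimodular $\lambda$. By Lemma 1.2, $K$ is concentrated in degree 0. Finally, $G_0=\mathfrak h+\sum_\alpha[e_\alpha,G_{-\alpha}]$, and $G_{-\alpha}=\mathbb Ce_{-\alpha}$ because $K_{-\alpha}=0$. Thus $G_0=\mathfrak h$ and $K=0$. The remaining assertions follow from (0.2) and Theorem 3.3(ii). ∎

**Corollary 6.2.** *The Lie algebra $\mathfrak g(II_{p,q})$ is finitely presented for $p\ge5$, $q\ge3$.*

*Proof.* These lattices satisfy (4.1). We first show that the relations $[e_\alpha,e_\beta]=0$ with $n=(\alpha|\beta)\ge2$ and $\alpha\ne\beta$ follow from the other relations in (0.1).

By repeated use of Lemma 1.1(i), we may assume $\alpha,\beta\in\Lambda$. We look for $\gamma\in\Lambda$ with $(\gamma|\beta)=1$ and $0<(\gamma|\alpha)<n$.

If $n=2$, then $\alpha-\beta$ is a multiple of a primitive isotropic vector $\delta\perp\beta$. The sublattice $\mathbb Z\delta+\mathbb Z\beta$ is primitive, so we can take $\gamma$ orthogonal to $\delta$.

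If $n\ge3$, let $r$ be the index of $\mathbb Z\alpha+\mathbb Z\beta$ in its saturation. Then $r^2\le n^2-4$. The image of $\gamma\mapsto((\gamma|\beta),(\gamma|\alpha))$ has index $r$ in $\mathbb Z^2$ and projects onto the first factor. So it contains $(1,m)$ with $1\le m\le r<n$.

The root $\beta_1=\beta(\gamma)$ and the root $\beta-\beta_1$ form an $A_2$-pair. Both have products with $\alpha$ strictly between $0$ and $n$. The claim follows by induction on $n$.

By Lemma 1.3(iv) and [GHS, Proposition 3.4], $W$ has finite index in $O(Q)$. We use three standard facts on arithmetic groups ([PR], Chapter 4):

- $W$ is finitely presented;
- the stabilizer of a root is finitely generated;
- there are finitely many orbits of pairs of roots with product $0$ or $\pm1$.

Choose a finite set $S=-S\subset\Delta$ whose reflections generate $W$, and fix $\alpha_0\in S$. The $n_\alpha$, $\alpha\in S$, generate a group $\Gamma\subset\operatorname{Aut}\mathfrak g$. It is an extension of $W$ by a finite group of sign changes.

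Take generators $\mathfrak h$ and $e_\alpha$, $\alpha\in S$. Impose the weight relations and $(\operatorname{ad}e_\alpha)^Ne_\beta=0$ for $\alpha,\beta\in S$, with $N$ large. The $n_\alpha$ are then defined as automorphisms. Each of the following conditions is a finite set of further relations, valid in $\mathfrak g$:

- the $n_\alpha$ act on $\mathfrak h$ by reflections, and the relators of $\Gamma$ fix the generators;
- generators of the stabilizer of $\alpha_0$ in $\Gamma$ act on $e_{\alpha_0}$ by the same signs as in $\mathfrak g$;
- each $e_\alpha$, $\alpha\in S$, is the appropriate translate of $e_{\alpha_0}$.

Now $e_\alpha$ is defined equivariantly for all $\alpha\in\Delta$. Impose (0.1) on one pair from each orbit with $\beta=-\alpha$ or $|(\alpha|\beta)|\le1$. All of (0.1) then holds, so the resulting algebra is a quotient of $G(Q)$ that maps onto $\mathfrak g$. Theorem 6.1 completes the proof. ∎

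## 7. Singularities and the exceptional module.

Consider an isolated surface singularity in $\mathbb C^3$ that is not simple, simple elliptic or a cusp. Let $Q$ be its Milnor lattice, with the negative of the intersection form, and let $d$ be the Milnor number. Ebeling [E] proved that $Q=U\oplus U\oplus L$ with $L\supset A_2$, and that the set of vanishing cycles is exactly $\Delta$. This set is a single orbit of the monodromy group, which is generated by the reflections in a distinguished basis $\alpha_1,\dots,\alpha_d$.

**Corollary 7.1.** *The vectors $e^{\pm\alpha_1},\dots,e^{\pm\alpha_d}$ generate $\mathfrak g(Q)$. The roots of this algebra are all non-zero $\lambda\in Q$ with $\lambda^2\le2$. Their multiplicities are given by (0.2) outside the radical, and equal $d-1$ in the radical. If $Q$ is non-degenerate and $d\ne26$, the algebra is simple.*

*Proof.* The subalgebra generated by these vectors is invariant under the automorphisms $n_{\alpha_i}$ of $\mathfrak g(Q)$. So it contains all $e^\alpha$, $\alpha\in\Delta$, and Theorem 3.3 applies. ∎

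In particular, the fourteen exceptional singularities give simple Lie algebras. For $x^2+y^3+z^7$ the lattice is $II_{10,2}$, and the roots of norm $2,0,-2,-4,-6$ have multiplicities $1,10,66,341,1507$.

We end by returning to toroidal EALAs, in the notation of [Bi]. Let $Q=U^{N+1}\oplus\dot Q$, where $\dot Q$ is the root lattice of a simply-laced algebra $\dot{\mathfrak g}$, possibly zero. Let $u_p,v_p$, $0\le p\le N$, be the standard bases of the planes, with $k=u_0$ and $f=v_0$. Let $\Pi$ be the lattice spanned by the $u_p$, and take $\varepsilon$ trivial on $\Pi\times Q$.

For $\delta=\sum r_pu_p$, identify $t^rk_p$ with $x_\delta(u_p)$, and $\sum a_pt^rd_p$ with $x_\delta(\sum a_pv_p)$. The condition $\xi\perp\delta$ says that the vector field has divergence zero. The relation $x_\delta(\delta)=0$ says that exact 1-forms vanish. Formulas (2.1)–(2.3) become the brackets of the toroidal EALA with cocycle parameter $\mu=1$. Hence

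$$\mathfrak g_{\rm div}(1)\cong\bigoplus_{\lambda\in\dot Q+\Pi}\mathfrak g_\lambda .$$

When $\dot Q=0$, this is the rank zero algebra $\mathcal{DK}(1)$. The exceptional value $N=12$ is then exactly $d=26$.

**Proposition 7.2.** *Let $\bar{\mathfrak g}$ be the simple quotient of $G(II_{13,13})$. The $\mathcal{DK}(1)$-module $\bigoplus_{\lambda\in f+\Pi}\bar{\mathfrak g}_\lambda$ is isomorphic to the exceptional irreducible module $V^+_{Hyp}$ of [Bi, Theorem 5.6].*

*Proof.* The highest eigenspace of $d_0=f$ is spanned by the $e^{\beta(\gamma)}$, $\gamma\in\Pi\cap\Lambda$. Let $r_0=0$. By (2.2), the elements $t^rk_0$ and $t^rd_0$ act on this space by shifting $\gamma$. The elements $t^rk_p$, $p\ge1$, act as zero. The remaining vector fields act as on functions on the $N$-torus.

This is also the action on the highest eigenspace of $V^+_{Hyp}$, and it is irreducible. So $V^+_{Hyp}$ is a quotient of the submodule generated by our highest eigenspace. By Proposition 2.2, both modules have weight multiplicity $p_{24}(n)$ in depth $n$. Hence they are isomorphic. ∎
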